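# Heat-conducting compressible flow with vacuum: general constitutive laws, incompatible data, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local strong solutions of the three-dimensional full compressible Navier–Stokes equations with vacuum, when all constitutive functions depend on density and temperature. We replace the structural hypotheses of Zhang and Fang by the non-degeneracy of the elliptic system to which the equations reduce in the vacuum. This condition is automatic if the viscosities are independent of temperature at zero density. For hard spheres it holds on any vacuum set where the temperature varies by a factor of at most 11. For densities that are layered near the vacuum, we also remove the compatibility conditions for a class of laws containing that of Zhang and Fang, and we lower the regularity of the data from $H^2$ to $W^{1,q}$, $q>3$. Finally, we show that with temperature-dependent viscosity, smooth data can have arbitrarily many strong solutions.

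## 1. Introduction

Consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\mathbb S+\rho f,\\
&(\rho e)_t+\operatorname{div}(\rho eu)+p\operatorname{div}u=\operatorname{div}(\kappa\nabla\theta)+\mathbb S:\nabla u+\rho h .
\end{aligned}\tag{1}
$$
Here $\mathbb S=\mathbb S(\rho,\theta;\nabla u)$, where $\mathbb S(\rho,\theta;G)=\mu(G+G^\top)+\lambda(\operatorname{tr}G)I$, and $\mu,\lambda,\kappa,p,e$ are functions of $(\rho,\theta)$.

The domain $\Omega$ is a smooth bounded or exterior domain, a half-space, or $\mathbb R^3$. Write $U=(u,\theta)$ and
$$D^1_0=\{\phi\in L^6:\ \nabla\phi\in L^2,\ \phi|_{\partial\Omega}=0\}.$$
The boundary and far-field conditions are $U-U_c\in D^1_0$, where $U_c=(0,\theta_c)$ and $\theta_c$ is smooth with compactly supported gradient.

### 1.1 Known results

Cho and Kim [CK] proved local well-posedness with vacuum for an ideal gas with constant coefficients. They assumed $\nabla U_0\in H^1$ and the compatibility conditions
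$$
\operatorname{div}\mathbb S_0-\nabla p_0\in\sqrt{\rho_0}\,L^2,\qquad \operatorname{div}(\kappa_0\nabla\theta_0)+\mathbb S_0:\nabla u_0\in\sqrt{\rho_0}\,L^2,\tag{2}
$$
where the subscript $0$ denotes initial values. Later work goes in two directions.

*Variable coefficients.* Zhang and Fang [ZF, Theorem 1.1] allow any vacuum set. They assume (2), growth conditions, and, locally,
$$
\partial_\theta(e_\theta,e_\rho,\mu,\lambda,\kappa)=O(\rho^{1/4}).\tag{3}
$$
This excludes every non-constant law $\mu(\theta)$, $\kappa(\theta)$ or $e_\theta(\theta)$. Power-law conductivity is treated in [CLZ]. Cao and Li [CL] allow power laws in $\theta$ for both viscosity and conductivity, in a bounded insulated domain, provided the vacuum set has sufficiently small measure. Yu and Zhang [YZ] treat variable viscosities under a smallness condition on the data. See [LLS, §1] for a recent account.

*Removing (2).* For an ideal gas with constant coefficients, Lai, Xu and Zhang [LXZ] removed the second condition. Li and Zheng [LZ] removed both, prescribing only $(\rho,\rho u,\rho\theta)$ at $t=0$.

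### 1.2 Setting

For $0\le s<1$ let $M_s$ be the Morrey space with norm
$$
\|k\|_{M_s}=\|k\|_2+\sup_{x,\ r\le1}r^{-s}\|k\|_{L^2(\Omega\cap B_r(x))}.
$$
Fix $q\in(3,6)$ and $\frac12<\sigma\le\frac32-\frac3q$, so that $L^2\cap L^q\subset M_\sigma$. Throughout we assume the following.

**(H1)** On $\mathcal O=[0,\bar\rho)\times\mathcal I$, with $\mathcal I$ an open interval, we have $\mu,\lambda,\kappa,p\in C^1$, $e\in C^2$, and $\mu,\ 2\mu+\lambda,\ \kappa,\ e_\theta>0$. At $\rho=0$ we have $p=0$ and $\nu:=\lambda+\frac23\mu\ge0$. The function $p_\theta/\sqrt\rho$ extends continuously to $\rho=0$.

**(H2)** The pair $(\rho_0,\theta_0)$ takes values in a compact subset of $\mathcal O$. Moreover $\nabla\rho_0\in L^2\cap L^q$, $U_0-U_c\in D^1_0$ and $\nabla U_0\in M_\sigma$.

**(H3)** The forces satisfy $\mathbf f=(f,h)\in C([0,1];L^2)\cap L^2(0,1;L^q)$ and $\mathbf f_t\in L^2(0,1;H^{-1})$.

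The hypotheses of [ZF] imply these. If $\inf\theta_0=0$, the constitutive functions are first extended slightly across $\theta=0$ by reflection; as in [ZF], we then make no claim about the sign of $\theta$.

A **strong solution** on $[0,T]$ is a continuous distributional solution of (1), with $(\rho,\theta)$ in a compact subset of $\mathcal O$, such that for some $\gamma>\frac12$ and $\delta<\frac12$,
$$
\begin{gathered}
\nabla\rho\in C([0,T];L^2\cap L^q),\qquad U-U_c\in C([0,T];D^1_0),\qquad \sup_t\|\nabla U\|_{M_\gamma}<\infty,\\
t^\delta\nabla^2U,\ \ t^\delta\sqrt\rho\,U_t\in L^2(0,T;L^2\cap L^q).
\end{gathered}
$$
Here $U_t$ is taken in the open set $\{\rho>0\}$. This class contains the class of [ZF].

**The vacuum problem.** Let $V=\{\rho_0=0\}$, and let $\mathcal V$ be the space of scalar or vector functions in $D^1_0$ that vanish a.e. outside $V$. For $(\phi,\psi)\in\mathcal V$ put
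$$
\langle\mathcal P(U),(\phi,\psi)\rangle=\int_V\mathbb S(0,\theta;\nabla u):(\nabla\phi-\psi\nabla u)+\kappa(0,\theta)\nabla\theta\cdot\nabla\psi .
$$
This is a vector analogue of the thermistor problem. We use two conditions.

- **(V)** $\mathcal P(U_0)=0$.
- **(N)** The linearization $\mathcal P'(U_0):\mathcal V\to\mathcal V^*$ is injective.

Both are void if $|V|=0$. Condition (V) follows from (2). Unlike (2), it imposes nothing where $\rho_0>0$, and it allows the stress and the heat flux to jump across $\partial V$.

**Layered densities.** We call $\rho_0$ *layered* if for every $\epsilon>0$ there is $r>0$ with the following property. For each ball $B=B_r(x_0)$ with $x_0\in\overline\Omega$, there are $\varphi\in C^1(B)$, a unit vector $n$, a number $c\in[-\infty,\infty)$ and a bounded Borel function $\omega\ge0$ such that
$$
|\nabla\varphi-n|\le\epsilon,\qquad \Omega\cap B=\{\varphi>c\},\qquad |\rho_0-\omega(\varphi)|\le\epsilon\rho_0\ \text{ in }\Omega\cap B .
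$$

For example, let $d$ be the signed distance to a smooth closed surface in $\Omega$. Suppose that $\rho_0=a\,\omega(d)$ near the surface, with $a>0$ continuous, and that away from it the positive values of $\rho_0$ are bounded below. Then $\rho_0$ is layered. The profile $\omega$ is arbitrary: it may vanish to infinite order or on a Cantor set. Radial densities on $\mathbb R^3$ that are positive at the origin are also layered.

### 1.3 Results

**Theorem 1.** *Assume (N) and one of the following.*

**(A)** *The density $\rho_0$ is layered, and it lies in $L^2$ or has a positive lower bound outside a ball. Condition (V) holds and $\mathbf f=0$.*

**(B)** *The density $\rho_0$ is arbitrary, $\nabla^2U_0\in L^2$, and (2) holds.*

*Then for some $T>0$ there is a unique strong solution on $[0,T]$ with $(\rho,U)(0)=(\rho_0,U_0)$. In case (B),*
$$
\rho_t\in C([0,T];L^2\cap L^q),\quad \nabla^2U\in C([0,T];L^2)\cap L^2_tL^q,\quad U_t\in L^2_tD^1_0,\quad \sqrt\rho\,U_t\in L^\infty_tL^2.\tag{4}
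$$
*Moreover, the initial value of every strong solution satisfies (V), whether or not (N) holds.*

To check (N), let $\theta_-,\theta_+$ be the infimum and supremum of $\theta_0$ on $V$. Put
$$K(\theta)=\int_{\theta_-}^\theta\kappa(0,s)\,ds,\qquad Q_0=\mathbb S_0:\nabla u_0.$$
Let $c_S$ be the best constant in $c_S\|\psi\|_6^2\le\|\nabla\psi\|_2^2$.

**Proposition 2.** *Let $\ell\in C[\theta_-,\theta_+]$ satisfy $|\mu_\theta|\le\ell\kappa\mu$ and $|\nu_\theta|\le\ell\kappa\nu$ at $\rho=0$. Then (N) holds in each of the following cases.*

1. $(\max\ell)\,\|Q_0\|_{L^{3/2}(V)}<c_S$.
2. *(V) holds and* $K(\theta_+)\max(K\ell^2)<1$.

If $\mu(0,\cdot)$ and $\lambda(0,\cdot)$ are constant, we may take $\ell=0$. So Theorem 1(B) contains the existence and uniqueness theorem of [ZF], with the same domains, forces and regularity. It needs no growth conditions, and nothing remains of (3) for $\kappa$ and $e$.

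In case (B), criterion 1 covers vacuum sets of small measure. Criterion 2 does not involve the size or shape of $V$. For $\mu,\lambda\propto\theta^{a}$ and $\kappa\propto\theta^{b}$, with $a\neq0$ and $b>-1$, it holds whenever
$$
(\theta_+/\theta_-)^{1+b}<1+4(1+b)^2/a^2 .
$$
To see this, take $\ell=|a|/(\theta\kappa)$ and use $\max_{x\ge1}(x-1)/x^2=\frac14$. For hard spheres ($a=b=\frac12$), it suffices that $\theta_+\le11\,\theta_-$.

**Theorem 3 (no compatibility conditions).** *Let $\rho_0$ be as in (A) and $\mathbf f=0$. Assume one of the following.*

1. *$\rho_0>0$ a.e.*
2. *$\mu(0,\cdot)$ and $\lambda(0,\cdot)$ are constant, $\sup\mathcal I=\infty$, and $\int^\infty\kappa(0,s)\,ds=\infty$.*

*Then for every $U_0$ as in (H2) there is a unique local strong solution with $(\rho,\rho u,\rho\theta)(0)=(\rho_0,\rho_0u_0,\rho_0\theta_0)$.*

Case 2 includes all constitutive laws of [ZF]. Its assumption on the viscosities cannot be dropped.

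**Theorem 4 (non-uniqueness).** *Let $\Omega=B_2$, $\mathbf f=0$, $p=\rho\theta$, $e=\theta$, $\kappa=1$ and $\lambda=\exp(1-\theta)$. There are smooth data $(\rho_0,u_0,\theta_0)$ with the following property. For every $N$ and every sufficiently small constant $\mu>0$, there are $N$ local strong solutions with*
$$(\rho,\rho u,\rho\theta)(0)=(\rho_0,\rho_0u_0,\rho_0\theta_0)$$
*whose triples $(\rho,\rho u,\rho\theta)(t)$ are pairwise different for a.e. small $t>0$.*

We do not know whether the layering assumption can be removed from Theorem 3. For constant coefficients, [LZ] needs no such assumption and allows rougher data. We do not address the blow-up statements of [ZF].

The proof uses Lagrangian coordinates, as in [D, LZ]. The main point is that (N) yields a uniform resolvent bound for the degenerate linearized system. For layered densities this bound extends to Morrey spaces, by Campanato's method [G] and the tangential differentiation used for laminates [CKV]. We pass to the time domain in weighted Hölder spaces, as in [L].

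## 2. Multipliers and the proof of Proposition 2

Write $\|\cdot\|_{2,q}$ for the norm of $L^2\cap L^q$, and let $W=H^1\cap W^{1,q}\subset L^\infty$. Put
$$
H=\{z\in D^1_0:\sqrt{\rho_0}z\in L^2\},\qquad \|z\|_H^2=\|\nabla z\|_2^2+\|\sqrt{\rho_0}z\|_2^2 .
$$
Test functions are dense in $H$, and $\mathcal V$ is a closed subspace. Define $Z_s\subset H$ and $Y_s\subset H^*$ by
$$
\|z\|_{Z_s}=\|z\|_H+\|\nabla z\|_{M_s},\qquad \|b\|_{Y_s}=\|b\|_{H^*}+\sup r^{-s}|\langle b,\phi\rangle| .
$$
The supremum is over $x$, $r\le1$ and $\phi\in H^1_0(\Omega\cap B_r(x))$ with $\|\nabla\phi\|_2\le1$. Thus $Z_0=H$ and $Y_0=H^*$.

By Morrey's lemma, $Z_s$ embeds in the bounded Hölder functions when $s>\frac12$. A sequence that is bounded in $M_s$ and tends to zero in $L^2$ tends to zero in $M_{s'}$ for $s'<s$.

**Lemma 5.** *Let $\frac12<\gamma<1$, $k\in M_\gamma$, $r\le1$ and $\phi\in D^1_0(\mathbb R^3)$. Then*
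$$
\|k\phi\|_2\le C\big(r^{\gamma-1/2}\|k\|_{M_\gamma}+r^{-1/2}\|k\|_2\big)\|\nabla\phi\|_2 .
$$
*The second term can be omitted if $\phi$ is supported in a ball of radius $r$. Multiplication by $k$ is compact from $D^1_0$ to $L^2$, and $\|k\phi\|_2\le\epsilon\|\phi\|_{H^1}+C_\epsilon\|\phi\|_2$ on $H^1(\Omega)$.*

*Proof.* Extend $k$ by zero and let $P$ be the Newtonian potential of $k^2$. Testing $-\Delta P=k^2$ with $\phi^2/P$ gives $\|k\phi\|_2^2\le\|P\|_\infty\|\nabla\phi\|_2^2$. Summing over dyadic annuli gives
$$\|P\|_\infty\le Cr^{2\gamma-1}\|k\|_{M_\gamma}^2+r^{-1}\|k\|_2^2.$$
If $k$ is first restricted to a ball of radius $r$, the first term suffices.

The bounded, compactly supported truncations of $k$ converge to $k$ in $L^2$ and stay bounded in $M_\gamma$. They therefore converge as multipliers. This gives the last two claims. ∎

Consequently, if $|k|\le k'+c\sqrt{\rho_0}$, $[k]:=\|k'\|_{M_\gamma}+c$ and $s\in\{0,\gamma\}$, then
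$$
\|kz\|_{M_s}\le C[k]\|z\|_{Z_s},\qquad \|ka\|_{Y_s}\le C[k]\|a\|_{M_s},\qquad \|\operatorname{div}a\|_{Y_s}\le C\|a\|_{M_s}.\tag{5}
$$

**Proof of Proposition 2.** Let $(z,\tau)\in\ker\mathcal P'(U_0)$ and put $\psi=\kappa(0,\theta_0)\tau\in\mathcal V$. The form
$$(G,G')=\int_V\mathbb S(0,\theta_0;G):G'$$
is symmetric and nonnegative.

Define $D$ by multiplying the trace-free part of $\tau\nabla u_0$ by $\mu_\theta/\mu$ and its trace part by $\nu_\theta/\nu$ (by $0$ where $\nu=0$). Then $\mathbb S(D)=\tau\,\partial_\theta\mathbb S(\nabla u_0)$ and $(D,D)\le\int_V\ell^2Q_0\psi^2$. Testing the linearized system with $(z,0)$ and $(0,\psi)$ gives
$$
(\nabla z+D,\nabla z)=0,\qquad \|\nabla\psi\|_2^2=(2\nabla z+D,\psi\nabla u_0).
$$
The first identity says that $(2\nabla z+D,2\nabla z+D)=(D,D)$. Hence
$$
\|\nabla\psi\|_2^4\le\int_V\ell^2Q_0\psi^2\cdot\int_VQ_0\psi^2 .\tag{6}
$$

In case 1, the inequalities of Hölder and Sobolev give $\psi=0$.

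In case 2, extend $K$ by zero below $\theta_-$. Test (V) with $(0,\psi^2/(K(\theta_0)+\epsilon))$, first for bounded, compactly supported truncations of $\psi$. This gives
$$
\int_V\frac{Q_0\psi^2}{K(\theta_0)+\epsilon}\le\|\nabla\psi\|_2^2 .
$$
Letting $\epsilon\to0$, the right side of (6) is at most $K(\theta_+)\max(K\ell^2)\|\nabla\psi\|_2^4$. Again $\psi=0$.

Thus $\tau=0$, $D=0$ and $(\nabla z,\nabla z)=0$. The trace-free symmetric part of $\nabla z$ therefore vanishes. Its squared $L^2$ norm is $\frac12\|\nabla z\|_2^2+\frac16\|\operatorname{div}z\|_2^2$, so $z=0$. ∎

## 3. The Lagrangian system

Fix $\gamma\in(\frac12,\sigma)$. For small $\eta>0$ let
$$
\mathcal B_\eta=\{(F,z):\ \|F-I\|_W\le\eta,\ \|z\|_{Z_\gamma}\le\eta\}.
$$
Constants $C$ may depend on the data, but not on small $\eta$ or on $T\le1$.

For $(F,z)\in\mathcal B_\eta$ put $w=(v,\vartheta)=U_0+z$ and
$$J=\det F,\qquad \varrho=\rho_0/J,\qquad G=\nabla v\,F^{-1},\qquad \mathbb T=\mathbb S(\varrho,\vartheta;G)-p(\varrho,\vartheta)I.$$
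Define
$$
\mathcal A(F,z)=\begin{pmatrix}-\operatorname{div}(J\,\mathbb TF^{-\top})\\ -\operatorname{div}\big(J\kappa(\varrho,\vartheta)F^{-1}F^{-\top}\nabla\vartheta\big)-J\,\mathbb T:G-\rho_0\varrho\,e_\rho(\varrho,\theta_0)\operatorname{tr}G\end{pmatrix}.
$$
Let $c_0=e_\theta(\rho_0,\theta_0)$ and $m=\rho_0\operatorname{diag}(1,1,1,c_0)$. Define $\xi$ and $g$ by
$$
\xi=z+g(F,z)=\Big(v-u_0,\ \frac{e(\varrho,\vartheta)-e(\varrho,\theta_0)}{c_0}\Big).
$$

Call $\tilde v\in L^2(0,T;D^1_0)$ *admissible* if $\int_0^T\|\nabla\tilde v\|_W\,dt\le\eta$. For such $\tilde v$ put
$$X=y+\int_0^t\tilde v,\qquad F=\nabla X,\qquad \mathcal G=\rho_0\,\mathbf f\circ X.$$
Extended by the identity outside $\Omega$, the map $X(t)$ is a small Lipschitz perturbation of the identity. So it is a bi-Lipschitz map of $\Omega$ onto itself. We consider
$$
\partial_t(m\xi)+\mathcal A(F,z)=\mathcal G,\qquad m\xi|_{t=0}=0,\tag{7}
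$$
understood in time-integrated form. If $\tilde v=v$, then $\varrho_t=-\varrho\operatorname{tr}G$, and (7) is exactly (1) for $(\varrho,w)=(\rho,U)\circ X$.

Set
$$
\mathcal L=D_z\mathcal A(I,0),\qquad b_0=-\mathcal A(I,0),\qquad \mathcal N(F,z)=\mathcal A(I,0)-\mathcal A(F,z)+\mathcal L\xi .
$$
Then (7) reads
$$
\partial_t(m\xi)+\mathcal L\xi=b_0+\mathcal G+\mathcal N(F,z).\tag{8}
$$
Elements of $\mathcal V$ and their gradients vanish a.e. outside $V$. Hence $\mathcal L$ restricted to $\mathcal V\times\mathcal V$ is $\mathcal P'(U_0)$. Likewise, if $b_0\in H^*$, then $b_0|_{\mathcal V}=-\mathcal P(U_0)$.

**Lemma 6.** *There is $\varepsilon(\eta)$, tending to $0$ with $\eta$, such that on $\mathcal B_\eta$, for $s\in\{0,\gamma\}$,*
$$
\|\mathcal N(F,z)-\mathcal N(F',z')\|_{Y_s}+\|g(F,z)-g(F',z')\|_{Z_s}\le\varepsilon(\eta)\|z-z'\|_{Z_s}+C\|F-F'\|_W .\tag{9}
$$
*Also $\|D_z\mathcal A(F,z)-\mathcal L\|_{Z_s\to Y_s}\le\varepsilon(\eta)$, and*
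$$
\|\mathcal A(F,z)-\mathcal A(F',z)\|_{H^*}\le C(1+\|\nabla w\|_\infty)\|F-F'\|_2 .\tag{10}
$$

*Proof.* We have
$$
D_z\mathcal A(F,z)\phi=-\operatorname{div}(A\nabla\phi+k_1\phi)+k_2\nabla\phi+k_3\phi .
$$
Here $k_1,k_2$ are linear and $k_3$ is quadratic in $(\nabla w,\sqrt{\rho_0})$. By (H1), their coefficients and $A$ are continuous functions of $(\rho_0,\theta_0,F,\vartheta)$. Uniform continuity and (5) show that $\mathcal L:Z_s\to Y_s$ is bounded, and they give the bound on $D_z\mathcal A-\mathcal L$.

Put $k=|\nabla w|+\sqrt{\rho_0}$. Then $\mathcal A(F,z)-\mathcal A(F',z)=\operatorname{div}a+a'$, with $|a|\le Ck|F-F'|$ and $|a'|\le Ck^2|F-F'|$. By (5), its $Y_s$ norm is at most $C\|k(F-F')\|_{M_s}$. This gives (10) and also the bound $C\|F-F'\|_W$.

Only the last component of $g$ is nonzero, and
$$
g_4(F,z)-g_4(F,z')=(z_4-z_4')\int_0^1\Big(\frac{e_\theta(\varrho,\vartheta'+\tau(\vartheta-\vartheta'))}{c_0}-1\Big)d\tau .
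$$
As $\eta\to0$, the integral tends to zero in $L^\infty$. Since $e\in C^2$, its gradient tends to zero in $M_\gamma$. So (5) applies.

Finally, by the chain rule, $e(\varrho,\vartheta)-e(\varrho',\vartheta)$ is $O(\|F-F'\|_W)$ in $L^2\cap L^\infty$, and so is its gradient in $M_\gamma$. The same holds with $\theta_0$ in place of $\vartheta$. These estimates give (9). ∎

For admissible flows we also have
$$
\|\rho_0\,\mathbf f\circ X\|_{H^*}\le C\|\mathbf f\|_{H^{-1}},\qquad \|\rho_0(\mathbf f\circ X-\mathbf f\circ X')\|_{H^*}\le C\|\mathbf f\|_3\|F-F'\|_2 .\tag{11}
$$
The first bound follows by changing variables, since $\|\varrho\phi\|_{H^1}\le C\|\phi\|_H$. For the second, put $\bar X=X'-X$ and $X_\tau=X+\tau\bar X$. Componentwise,
$$
\frac d{d\tau}\int\rho_0\phi\ \mathbf f\circ X_\tau=-\int\mathbf f\circ X_\tau\ \operatorname{div}\big(\rho_0\phi\,(\nabla X_\tau)^{-1}\bar X\big).
$$
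The divergence is bounded in $L^{3/2}$ by $C\|\nabla\phi\|_2\|\nabla\bar X\|_2$, because $\nabla\rho_0$ and $\nabla^2X_\tau$ are bounded in $L^3$.

The next lemma uses standard elliptic theory [ADN]. Let $A$ be bounded, uniformly continuous and uniformly Legendre–Hadamard elliptic. Then Gårding's inequality and local $W^{2,r}$ regularity up to the boundary hold. For large $\Lambda$, the operator $\Lambda-A:\nabla^2$ maps $H^2\cap H^1_0$ isomorphically onto $L^2$, with the usual resolvent bounds. Summing the local estimates and using Poincaré's inequality gives, for $\phi$ vanishing on $\partial\Omega$,
$$
\|\nabla^2\phi\|_r\le C(\|A:\nabla^2\phi\|_r+\|\nabla\phi\|_r).\tag{12}
$$

**Lemma 7.** *If $(F,z)\in\mathcal B_\eta$ and $b=\mathcal A(F,z)\in L^2\cap L^q$, then $\|\nabla^2w\|_r\le C(1+\|b\|_r)$ for $r=2,q$.*

*Proof.* Put $k=|\nabla\rho_0|+|\nabla F|$, which is bounded in $L^2\cap L^q$. The equation has the form $-\operatorname{div}(A\nabla w)-B\nabla w=b+b'$, where $A$ is as above and
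$$
|B|\le C|\nabla w|,\qquad |\nabla A|+|b'|\le C(k+|\nabla w|).
$$

*Regularity.* Let $\chi$ be a cutoff at unit scale and $\phi=\chi(w-U_c)$. Then $\Lambda\phi-\operatorname{div}(A\nabla\phi)-B\nabla\phi\in L^2$. Since $B,\nabla A\in M_\gamma$, the last assertion of Lemma 5 shows that, for large $\Lambda$, this operator maps $H^2\cap H^1_0$ onto $L^2$ and is injective on $H^1_0$. So $w$ is uniformly locally in $H^2$, and
$$
|A:\nabla^2w|\le|b|+C\big(|\nabla w|^2+(1+k)|\nabla w|+k\big).\tag{13}
$$
By Sobolev embedding and local regularity, as long as $r<3$ we may improve $w\in W^{2,r}_{\rm loc}$ by lowering $1/r$ by $\frac13-\frac1q$. After finitely many steps we get $\nabla w\in L^\infty$. Then (12) and (13) give $\nabla^2w\in L^2\cap L^q$.

*The bound.* We use Hedberg's argument [He]. With $\mathsf M$ the maximal function,
$$|\nabla w|\le CR\,\mathsf M(\nabla^2w)+CR^{\gamma-3/2}\qquad(R\le1).$$
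Optimizing in $R$ gives $|\nabla w|^{1+1/(3/2-\gamma)}\le C\,\mathsf M(\nabla^2w)$ wherever $|\nabla w|$ is large. The exponent exceeds $2$, so
$$
|\nabla w|^2\le\epsilon\,\mathsf M(\nabla^2w)+C_\epsilon|\nabla w| .
$$
Since $q>3$, the Gagliardo–Nirenberg inequality gives $\|(1+k)\nabla w\|_r\le\epsilon\|\nabla^2w\|_r+C_\epsilon$ for $r=2,q$. Insert both bounds in (12)–(13) and absorb. ∎

## 4. Linear theory

In this section the spaces are complexified. Write $z=(\hat z,z_4)$ and define
$$
\langle\mathcal L_0z,\phi\rangle=\int a_1\operatorname{curl}\hat z\cdot\operatorname{curl}\hat\phi+a_2\operatorname{div}\hat z\operatorname{div}\hat\phi+a_3\nabla z_4\cdot\nabla\phi_4 ,
$$
where the $a_i$ are uniformly continuous and lie between positive constants. For $|\arg\zeta|\le\frac{3\pi}4$,
$$
|\langle(\zeta m+\mathcal L_0)z,\bar z\rangle|\ge c\,\|z\|_\zeta^2,\qquad \|z\|_\zeta^2:=\|\nabla z\|_2^2+|\zeta|\,\|\sqrt{\rho_0}z\|_2^2 .\tag{14}
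$$

**Lemma 8.** *Let $0<s<1$, $|\arg\zeta|\le\frac{3\pi}4$, $z\in H$ and $(\zeta m+\mathcal L_0)z=b$. If $\rho_0$ is layered, or if $\zeta=0$, then*
$$\|\nabla z\|_{M_s}\le C(\|b\|_{Y_s}+\|z\|_\zeta),$$
*with $C$ independent of $\zeta$.*

*Proof.* Fix a small $\epsilon$ and $x_0\in\overline\Omega$. Take a ball as in the definition of layering, so small that $a_i$ and $c_0$ oscillate by at most $\epsilon$ on it. If $\zeta=0$, only the conditions on $\varphi$ are needed, and these hold for our domains.

The map
$$
y=x-x_0+\big(\varphi(x)-\varphi(x_0)-n\cdot(x-x_0)\big)n
$$
has derivative within $\epsilon$ of the identity. Its image contains a ball $|y|<r_0$, with $r_0$ independent of $x_0$. There $\Omega$ becomes a half-space with normal $n$, or the whole space, and $\omega$ becomes a function of $n\cdot y$. Let $D_r$ be the part of the domain in $|y|<r$, and put
$$
E(z,r)=\int_{D_r}|\nabla z|^2+|\zeta|\,\omega|z|^2\,dy .
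$$

Let $\mathfrak b$ be the form obtained from $\zeta m+\mathcal L_0$ by freezing $a_i,c_0$ at $x_0$ and replacing $x$ by $y$ and $\rho_0$ by $\omega$. On $H^1_0(D_R)$ it satisfies $|\mathfrak b(\phi,\bar\phi)|\ge cE(\phi,R)$. It differs from the true form by at most $C\epsilon E(z,R)^{1/2}E(\phi,R)^{1/2}$.

For $R\le r_0$, let $z^*\in z+H^1_0(D_R)$ solve $\mathfrak b(z^*,\cdot)=0$ on $H^1_0(D_R)$. Then
$$
E(z-z^*,R)\le C\epsilon^2E(z,R)+CR^{2s}\|b\|_{Y_s}^2 .
$$

The form $\mathfrak b$ is invariant under translations orthogonal to $n$. So tangential difference quotients of $z^*$ solve the same equation and vanish on the flat boundary. Every such solution $\psi$ satisfies Caccioppoli's inequality
$$E(\psi,r_1)\le C(r_2-r_1)^{-2}\int_{D_{r_2}}|\psi|^2,$$
with $C$ independent of $\zeta$ and $\omega$. Applying it twice gives
$$
E(\nabla_{\rm tan}^jz^*,R/2)\le CR^{-2j}E(z^*,R),\qquad j=1,2 .
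$$
Now apply the two-dimensional embedding $H^2\subset L^\infty$ in the tangential variables, to functions with values in $L^2$ of the normal variable. The energy on each normal segment in $D_{R/4}$ is then at most $CR^{-2}E(z^*,R)$. Hence $E(z^*,r)\le C(r/R)^2E(z^*,R)$, and so
$$
E(z,r)\le C\big((r/R)^2+\epsilon^2\big)E(z,R)+CR^{2s}\|b\|_{Y_s}^2,\qquad r\le R\le r_0 .
$$
Here $C$ does not depend on $\epsilon$, and $2s<2$. For small $\epsilon$, the iteration lemma [G, Ch. III, Lemma 2.1] gives
$$E(z,r)\le Cr^{2s}\big(r_0^{-2s}E(z,r_0)+\|b\|_{Y_s}^2\big).\qquad∎$$

In the rest of this section take $(a_1,a_2,a_3)=(\mu_0,2\mu_0+\lambda_0,\kappa_0)$. The viscous form differs from the curl–div form by
$$
\int2\mu_0\big(\partial_i\hat z_j\,\partial_j\hat\phi_i-\operatorname{div}\hat z\operatorname{div}\hat\phi\big)=-2\int\partial_j\mu_0\big(\hat\phi_i\,\partial_i\hat z_j-\hat\phi_j\operatorname{div}\hat z\big).
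$$
Therefore $\mathcal L=\mathcal L_0+\mathcal K$, where, with $k_0=|\nabla U_0|+|\nabla\rho_0|+\sqrt{\rho_0}$,
$$
\mathcal Kz=\operatorname{div}(k_1z)+k_2\nabla z+k_3z,\qquad |k_1|+|k_2|\le Ck_0,\quad |k_3|\le Ck_0^2 .\tag{15}
$$

**Lemma 9.** *Assume (N).*

(a) *There is $\zeta_0\ge1$ such that $R_\zeta=(\zeta m+\mathcal L)^{-1}:H^*\to H$ exists on $\Sigma=\{|\arg\zeta|\le\frac{3\pi}4,\ |\zeta|\ge\zeta_0\}$, and $\|R_\zeta b\|_\zeta\le C\|b\|_{H^*}$ there.*

(b) *For $s\le\sigma$, the operator $R_{\zeta_0}:Y_s\to Z_s$ is bounded. If $\rho_0$ is layered, then $R_\zeta:Y_s\to Z_s$ is bounded uniformly on $\Sigma$.*

*Proof.* (a) If $(\zeta m+\mathcal L)z=b$ and $|\zeta|\ge1$, then (14) and (15) give
$$
\|z\|_\zeta\le C\|b\|_{H^*}+C\|k_0z\|_2 .\tag{16}
$$
Suppose the a priori bound fails. Then there are $|\zeta_n|\to\infty$ and $z_n$ with $\|z_n\|_{\zeta_n}=1$ and $b_n\to0$. We have $\sqrt{\rho_0}z_n\to0$ in $L^2$, so a subsequence converges weakly in $H$ to some $z\in\mathcal V$.

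Testing with elements of $\mathcal V$ removes the term $\zeta_nmz_n$, and in the limit we get $\mathcal P'(U_0)z=0$. By (N), $z=0$. Lemma 5 then gives $k_0z_n\to0$ in $L^2$, which contradicts (16).

The terms of $\mathcal K$ that contain a factor $\nabla U_0$ or $\nabla\rho_0$ are compact from $H$ to $H^*$, by Lemma 5. The other terms have coefficients $O(\sqrt{\rho_0})$ and are absorbed in (14) for large $|\zeta|$. So $\zeta m+\mathcal L$ is Fredholm of index zero, and hence invertible.

(b) Let $0\le s\le\sigma$ with $s\ne\frac12$, and put $s'=\min(s+\sigma-\frac12,\sigma)$. For $z\in Z_s$, extended by zero, the mean $z_r$ over a ball $B_r$ satisfies $|z_r|\le Cr^{\min(s-1/2,0)}\|z\|_{Z_s}$. This follows from Poincaré's inequality on dyadic balls. Applying Lemma 5 to a cutoff of $z-z_r$ gives
$$
\|k_0z\|_{L^2(B_r)}\le Cr^{\sigma-1/2}\|\nabla z\|_{L^2(B_{2r})}+Cr^\sigma|z_r|\le Cr^{s'}\|z\|_{Z_s}.
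$$
Also $\|k_0\phi\|_2\le Cr^{\sigma-1/2}\|\nabla\phi\|_2$ for $\phi\in H^1_0(B_r)$. Hence $\mathcal K$ and $m$ map $Z_s$ boundedly into $Y_{s'}$.

Starting from (a), apply Lemma 8 finitely many times, lowering an exponent slightly if it equals $\frac12$. In the layered case use $(\zeta m+\mathcal L_0)z=b-\mathcal Kz$. For $\zeta=\zeta_0$ and general $\rho_0$ use $\mathcal L_0z=b-\mathcal Kz-\zeta_0mz$. ∎

The same compactness shows that $\mathcal P'(U_0)$ is Fredholm of index zero. So (N) says that it is an isomorphism.

Put $\beta=\frac54-\frac3{2q}\in(\frac34,1)$ and fix $\alpha\in(\beta,1)$. For a Banach space $E$ define
$$
\|b\|_{\mathcal C(E)}=\sup_{0<t\le T}\|b(t)\|_E+\sup_{0<t'<t\le T}\Big(\frac t{t-t'}\Big)^\alpha\|b(t)-b(t')\|_E .
$$

**Lemma 10.** *Assume (N).*

(a) *For $b\in L^2(0,T;H^*)$, the problem $\partial_t(m\xi)+\mathcal L\xi=b$, $m\xi|_{t=0}=0$, has a unique solution $\xi=\mathcal Rb\in L^2(0,T;H)$. It satisfies $\|\xi\|_{L^2H}\le C\|b\|_{L^2H^*}$.*

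(b) *If $b\in H^1(0,T;H^*)$ and $b(0)=\sqrt{\rho_0}\,a$ with $a\in L^2$, then $\xi(0)=0$ and*
$$
\|\xi_t\|_{L^2H}+\|\sqrt{\rho_0}\,\xi_t\|_{C([0,T];L^2)}\le C(\|b_t\|_{L^2H^*}+\|a\|_2).
$$

(c) *If $\rho_0$ is layered, then*
$$
\|\xi\|_{\mathcal C(Z_\gamma)}+\sup_t\,t^\beta\|\partial_t(\sqrt{\rho_0}\,\xi)\|_{2,q}\le C\|b\|_{\mathcal C(Y_\gamma)} .
$$

(d) *If $\rho_0$ is layered and $b\in Y_\sigma$ is constant in time and vanishes on $\mathcal V$, then $\|\mathcal Rb\|_{\mathcal C(Z_\gamma)}\to0$ as $T\to0$.*

*Proof.* (a) Extend $b$ by zero and multiply its Laplace transform by $R_\zeta$ on $\operatorname{Re}\zeta\ge\zeta_0$. By Lemma 9 and the Paley–Wiener theorem, this gives a solution with the stated bound, which vanishes until $b$ becomes nonzero.

For uniqueness, multiply a solution with $b=0$ by a time cutoff that equals $1$ on $[0,T']$ and vanishes near $T$. The product has a right side supported in $[T',T]$. Taking Laplace transforms shows that it vanishes on $(0,T')$.

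(b) Solve the parabolic problem $(m+\epsilon)\chi_t+\mathcal L_0\chi=0$ with $(m+\epsilon)\chi(0)=b(0)$. Its initial energy is at most $C\|a\|_2^2$. A weak limit $\chi^0$ as $\epsilon\to0$ satisfies
$$\|\chi^0\|_{L^2H}\le C\|a\|_2,\qquad m\chi^0+\int_0^t\mathcal L_0\chi^0=b(0).$$
Put $\chi=\chi^0+\mathcal R(b_t-\mathcal K\chi^0)$. Then $m\chi+\mathcal L\int_0^t\chi=b$, so $\xi=\int_0^t\chi$.

Since $\chi\in L^2H$ and $(m\chi)_t\in L^2H^*$, mollification in time gives $m^{1/2}\chi\in C([0,T];L^2)$ and $\frac d{dt}\|m^{1/2}\chi\|_2^2=2\operatorname{Re}\langle(m\chi)_t,\bar\chi\rangle$. Also $\|m^{1/2}\chi(0)\|_2\le C\|a\|_2$. The estimate follows.

(c) Let
$$S(t)=\frac1{2\pi i}\int_{\partial\Sigma}\exp(\zeta t)\,R_\zeta\,\frac{d\zeta}\zeta.$$
Interpolating between $L^2$ and $L^6$ in Lemma 9(a) gives $\|\sqrt{\rho_0}R_\zeta b\|_{2,q}\le C|\zeta|^{\beta-1}\|b\|_{H^*}$. Move the circular part of the contour to radius $\max(\zeta_0,1/t)$. For $j\le2$, $s\le\sigma$ and $t\le1$ we obtain
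$$
\|S^{(j)}(t)\|_{Y_s\to Z_s}\le Ct^{-j},\qquad \|\sqrt{\rho_0}S^{(j)}(t)\|_{H^*\to L^2\cap L^q}\le Ct^{1-\beta-j}.\tag{17}
$$
The Laplace transform of $S$ is $R_\zeta/\zeta$. Hence $\xi=\frac d{dt}(S*b)$, that is,
$$
\xi(t)=S(t)b(t)+\int_0^tS'(t-\tau)\big(b(\tau)-b(t)\big)\,d\tau .
$$
Normalize $\|b\|_{\mathcal C(Y_\gamma)}=1$. By (17), $\xi$ is bounded in $Z_\gamma$. For $t/2\le t'<t$ and $d=t-t'$,
$$
\begin{aligned}
\xi(t)-\xi(t')={}&\int_{t'}^tS'(t-\tau)(b(\tau)-b(t))\,d\tau+\int_0^{t'}\big[S'(t-\tau)-S'(t'-\tau)\big](b(\tau)-b(t'))\,d\tau\\
&+S(d)(b(t)-b(t'))+(S(t)-S(t'))b(t').
\end{aligned}
$$
The bracket has norm at most $Cd/((t-\tau)(t'-\tau))$. So each term is at most $C(d/t)^\alpha$, which proves the first bound.

By (17), $\sqrt{\rho_0}\,\xi=(\sqrt{\rho_0}S')*b$. Since $\alpha>\beta$, we may differentiate:
$$
\partial_t(\sqrt{\rho_0}\,\xi)=\sqrt{\rho_0}S'(t)b(t)+\int_0^t\sqrt{\rho_0}S''(t-\tau)\big(b(\tau)-b(t)\big)\,d\tau .
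$$
This is $O(t^{-\beta})$ in $L^2\cap L^q$.

(d) Here $\mathcal Rb=S(t)b$. The annihilator of $\sqrt{\rho_0}L^2$ in $H$ is $\mathcal V$, so $b$ lies in the $H^*$-closure of $\sqrt{\rho_0}L^2$. By (b) and (17), $S(t)b\to0$ in $H$ as $t\to0$. It is bounded in $Z_\sigma$, so
$$\delta_T:=\sup_{t\le T}\|S(t)b\|_{Z_\gamma}\to0.$$
Moreover $\|S(t)b-S(t')b\|_{Z_\gamma}\le\min(2\delta_T,\,C(t-t')/t)$. The weighted seminorm is therefore at most $C\delta_T^{1-\alpha}$. ∎

## 5. Proof of Theorem 1

Fix $\eta$ so small that $C\eta$ and $C\varepsilon(\eta)$ are at most $\frac14$ for the finitely many constants $C$ below. A constant $L$ is chosen next, and $T$ is chosen last.

Let $\mathcal D$ be the set of $\tilde v\in L^2(0,T;D^1_0)$ such that:

- in case (A), $\|\nabla\tilde v(t)\|_W\le Lt^{-\beta}$;
- in case (B), $\|\nabla\tilde v\|_{L^2W}\le1$ and $\|\nabla\tilde v(t)\|_2\le\|\nabla u_0\|_2+1$.

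This set is closed, and its elements are admissible for small $T$.

### Step 1: solving (7) for a given $\tilde v\in\mathcal D$

By (8), we seek a fixed point of
$$
\Gamma z=\mathcal R\big(b_0+\mathcal G+\mathcal N(F,z)\big)-g(F,z).
$$
By (9) and Lemma 10(a), $\Gamma$ is a contraction in the norm of $L^2H$ on functions with $\sup_t\|z\|_{Z_\gamma}\le\eta$. It suffices to find a closed invariant set of such functions. The two sets below are closed in $L^2H$ by lower semicontinuity. Note that $\mathcal N(I,0)=0$ and $g(I,0)=0$.

*Case (A).* We have $\nabla p_0\in H^*$, since either $p_0\in L^2$, or $H\subset L^2$ and $\nabla p_0\in L^2$. As $p_0$ is bounded, this and (5) give $b_0\in Y_\sigma$. By (V), $b_0$ vanishes on $\mathcal V$.

Also $\|F-I\|_{\mathcal C(W)}\le CLT^{1-\beta}$. Thus (9) and Lemma 10(c),(d) give
$$
\|\Gamma z\|_{\mathcal C(Z_\gamma)}\le\tfrac14\|z\|_{\mathcal C(Z_\gamma)}+CLT^{1-\beta}+o_{T\to0}(1).
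$$
For small $T$, the set $\{\|z\|_{\mathcal C(Z_\gamma)}\le\eta\}$ is invariant. Applying the same inequality on shorter intervals shows that the fixed point lies in $C([0,T];Z_\gamma)$ and has $z(0)=0$.

*Case (B).* By (2), $b_0+\mathcal G(0)\in\sqrt{\rho_0}L^2$. By (11) and (H3), $\mathcal G$ is bounded in $H^1(0,T;H^*)$. Consider the set
$$
\{z\in H^1(0,T;H):\ z(0)=0,\ \|z_t\|_{L^2H}\le L,\ \sup_t\|z\|_{Z_\gamma}\le\eta\}.
$$
For $z$ in this set put $\xi=\Gamma z+g(F,z)$. Estimate (9) with $s=0$ and Lemma 10(b) give
$$
\|\partial_t\Gamma z\|_{L^2H}+\|\xi_t\|_{L^2H}+\sup_t\|\sqrt{\rho_0}\,\xi_t\|_2\le C+L/4\le L\tag{18}
$$
for a suitable $L$. At each time,
$$
(\zeta_0m+\mathcal L)\xi=\mathcal N+b_1,\qquad b_1=b_0+\mathcal G-m\xi_t+\zeta_0m\xi .
$$
By its definition, $b_1$ is bounded in $L^2$. By the equation, it is $O(t^{1/2})$ in $H^*$. Its norm on $H^1_0(\Omega\cap B_r)$ is therefore $O(\min(r,t^{1/2}))$, so $\|b_1\|_{Y_\gamma}\le C_Lt^{(1-\gamma)/2}$. Lemma 9(b) and (9) give
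$$\|\Gamma z(t)\|_{Z_\gamma}\le\eta/4+C_LT^{(1-\gamma)/2}.$$
So the set is invariant for small $T$.

### Step 2: the new velocity lies in $\mathcal D$

At the fixed point, $e(\varrho,\vartheta)=c_0\xi_4+e(\varrho,\theta_0)$. Since $e_\theta>0$, the function $w$ is absolutely continuous in $t$ at a.e. point of $\{\rho_0>0\}$, and there $|w_t|\le C(|\xi_t|+|F_t|)$. Lemma 7 applies to $\mathcal A(F,z)=\mathcal G-\partial_t(m\xi)$.

In case (A), Lemma 10(c) gives $\|\nabla w\|_W\le Ct^{-\beta}$. Here $C$ is independent of $L$ once $LT^{1-\beta}\le1$, and we choose $L$ equal to this constant.

In case (B), (18) and interpolation give $\|\sqrt{\rho_0}\,\xi_t\|_q\le C_L\|\xi_t\|_H^{3/2-3/q}$. The exponent is less than $1$. Hence $\|\nabla w\|_{L^2W}\to0$ as $T\to0$, uniformly on $\mathcal D$.

In both cases $v\in\mathcal D$ for small $T$. Moreover the function
$$
\Pi=1+\|F_t\|_W+\|\nabla w\|_W+\|\sqrt{\rho_0}\,w_t\|_{2,q}+\|\mathbf f\|_3
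$$
satisfies $\|t^{1/2}\Pi\|_{L^2(0,T)}\to0$ as $T\to0$, uniformly on $\mathcal D$.

### Step 3: a stability estimate

Let $(F,z)$ and $(F',z')$ be two solutions of (7) with values in $\mathcal B_\eta$, coming from admissible velocities. Put $\bar F=F-F'$. Then $z'$ solves (7) for the flow $X$, with the additional source
$$
\mathcal E=\mathcal G'-\mathcal G+\mathcal A(F,z')-\mathcal A(F',z')+\partial_t\big[m\big(g(F,z')-g(F',z')\big)\big].
$$
The last component of the bracket is
$$\rho_0\big[e(\varrho,\vartheta')-e(\varrho,\theta_0)-e(\varrho',\vartheta')+e(\varrho',\theta_0)\big].$$
Since $e\in C^2$ and $|\vartheta'-\theta_0|\le C\eta$, its time derivative is bounded pointwise by
$$
C\rho_0\big(\eta|\bar F_t|+(|\vartheta_t'|+|F_t'|)|\bar F|\big).
$$
Together with (10), (11) and $L^{6/5}\subset H^*$, this gives
$$\|\mathcal E\|_{H^*}\le C\eta\|\bar F_t\|_2+C\,\Pi'\,\|\bar F\|_2,$$
where $\Pi'$ belongs to the primed solution. Now $\|\bar F(t)\|_2\le t^{1/2}\|\bar F_t\|_{L^2L^2}$ and $z-z'=\Gamma z-\Gamma z'-\mathcal R\mathcal E$. Therefore
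$$
\|z-z'\|_{L^2H}\le C\big(\eta+\|t^{1/2}\Pi'\|_{L^2(0,T)}\big)\|\bar F_t\|_{L^2L^2}.\tag{19}
$$

### Step 4: existence

By (19), the map $\tilde v\mapsto v$ is a contraction of $\mathcal D$ for small $T$. At its fixed point put $(\rho,U)=(\varrho,w)\circ X^{-1}$. We have $F-I\in C([0,T];W)$. Composition with $X(t)^{-1}$ is bounded on $M_\gamma$, and it is strongly continuous in $t$ on $L^2\cap L^q$. So the bounds of Steps 1 and 2 show that $(\rho,U)$ is a strong solution. In case (A) one takes $\delta\in(\beta-\frac12,\frac12)$.

In case (B), $\mathcal A(F,z)=\mathcal G-m\xi_t$ is continuous in $L^2$. By Lemma 7, $\nabla w$ is bounded in $H^1$. It is therefore continuous in $L^r$ for $2\le r<6$. Expanding $\mathcal A$ as for (13), we see that $A:\nabla^2w$ is continuous in $L^2$. Since $A$ is continuous in $L^\infty$, applying (12) to $w(t)-w(t')$ gives $\nabla^2w\in C([0,T];L^2)$.

Now (4) follows from (18) and the identities $U_t=w_t\circ X^{-1}-u\cdot\nabla U$ and $\rho_t=-\operatorname{div}(\rho u)$.

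### Step 5: necessity of (V), and uniqueness

Let $(\rho,U)$ be any strong solution, and take $\gamma>\frac12$ smaller than its Morrey exponent. Since $\nabla u\in L^1W$, the flow $X$ exists. Gronwall's lemma gives $F_t\in L^1W$, and $\rho\circ X=\rho_0/J$.

Put $z=U\circ X-U_0$. Since $\sqrt{\rho_0}\,z_t\in L^1L^2$, we have $z\in C([0,T];H)$. By interpolation, $z(t)\to0$ in $Z_\gamma$ as $t\to0$. So $(F,z)\in\mathcal B_\eta$ for small $t$, and $t^{1/2}\Pi\in L^2$.

Equation (8) gives
$$tb_0=m\xi+\int_0^t(\mathcal L\xi-\mathcal N-\mathcal G),$$
so $b_0\in H^*$. Test this with an element of $\mathcal V$, divide by $t$ and let $t\to0$. This proves (V), without using (N).

If (N) holds, apply (19) to two strong solutions with the same initial value. Since $\bar F_t=\nabla(v-v')$, they agree on an initial interval.

For the solution of Step 4, the restriction of $D_z\mathcal A(F(t),z(t))$ to $\mathcal V\times\mathcal V$ is within $\varepsilon(\eta)$ of the isomorphism $\mathcal P'(U_0)$. It is also the pull-back by $X(t)$ of the linearized vacuum operator at time $t$. Hence (N) holds at every $t\in[0,T]$. The local uniqueness argument can thus be restarted at any time, and it gives uniqueness on $[0,T]$. ∎

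**Remark 11 (symmetry).** Suppose that, in case (A), the domain and data are invariant under $O(3)$, acting by $(u,\theta)\mapsto(O^\top u\circ O,\ \theta\circ O)$. All operators above commute with this action. Condition (N) enters the existence proof only through Lemma 9(a). Steps 1–4 can therefore be carried out in the invariant subspaces. An invariant strong solution thus exists as soon as $\mathcal P'(U_0)$ is injective on the invariant elements of $\mathcal V$.

## 6. Proof of Theorem 3

In case 1 we have $\mathcal V=\{0\}$, and Theorem 1(A) applies directly.

Consider case 2. The initial value $U_*$ of any strong solution must satisfy
$$
U_*-U_0\in\mathcal V,\qquad \mathcal P(U_*)=0.\tag{20}
$$
We show that (20) has exactly one solution satisfying (H2). Proposition 2 with $\ell=0$ and Theorem 1(A) then finish the proof.

Let $K$ be a primitive of $\kappa(0,\cdot)$ on $\mathcal I$, and let $\mathbb S(G)$ be the stress with the constant vacuum viscosities. Put $u_*=u_0+z$ and $K(\theta_*)=K(\theta_0)+\psi$. Then (20) becomes a triangular system for $z,\psi\in\mathcal V$:
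$$
-\operatorname{div}\mathbb S(\nabla z)=\operatorname{div}\mathbb S(\nabla u_0),\qquad -\Delta\psi=\Delta K(\theta_0)+\mathbb S(\nabla u_*):\nabla u_*\qquad\text{in }\mathcal V^*.
$$
Each equation has the form $\mathcal L_0z=b$ in $\mathcal V^*$, with constant $a_i$. So each has a unique solution, by the Lax–Milgram lemma.

By (14), the functions $z_\zeta=(\zeta m+\mathcal L_0)^{-1}b$ satisfy $\|z_\zeta\|_\zeta\le C$ and converge weakly to that solution as $\zeta\to+\infty$. By Lemma 8, its gradient lies in $M_\sigma$ whenever $b\in Y_\sigma$. This applies to the first equation, and then by (5) to the second. In particular $\psi$ is bounded.

The negative part of $K(\theta_0)+\psi-\inf K(\theta_0)$ belongs to $\mathcal V$. Test the second equation with it. Since $\mathbb S(\nabla u_*):\nabla u_*\ge0$, this negative part vanishes. As $K$ is unbounded above, $\theta_*=K^{-1}(K(\theta_0)+\psi)$ is well defined and takes values in a compact subset of $\mathcal I$. So $U_*$ satisfies (H2) and (20). ∎

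## 7. Proof of Theorem 4

Take $\mathcal I=(0,\infty)$. Let $\rho_0\ge0$ be smooth and radial on $\overline{B_2}$, vanishing exactly on $\overline{B_1}$. It is layered, and $\mathcal V=H^1_0(B_1)$. Let
$$\theta_0=\theta_c=1,\qquad u_0=\sqrt2\,\chi(|x|)\,x,$$
where $\chi$ is smooth, equals $1$ on $[0,\frac32]$ and vanishes near $2$. We construct $N$ radial solutions of (20) to which Remark 11 applies.

**The radial vacuum problem.** Let $r=|x|$, $u=a(r)x$ and $d=\operatorname{div}u$. The matrix $\nabla u$ is symmetric, with eigenvalues $a,a,d-2a$, and $\operatorname{div}\mathbb S=\nabla((2\mu+\lambda)d)$. So $(2\mu+\lambda)d$ equals a constant $P$ in $B_1$. With $s=\theta(0)$, the vacuum system becomes
$$
\begin{gathered}
d=\frac P{2\mu+\exp(1-\theta)},\qquad a(r)=\int_0^1d(\tau r)\,\tau^2\,d\tau,\\
\theta(r)=s-\int_0^r\tau\Big(1-\frac\tau r\Big)\big[Pd+4\mu(3a^2-2ad)\big](\tau)\,d\tau .
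\end{gathered}\tag{21}
$$
This is an equation for $\theta\in C[0,1]$, and it makes sense for $\mu=0$. Its linearization is the identity plus a Volterra operator, so it is invertible. Solutions therefore depend smoothly on $(s,P,\mu)$. By bootstrapping, they are smooth functions on $\overline{B_1}$.

Put $\Psi_\mu(s,P)=(\theta(1),a(1))$. We need solutions of $\Psi_\mu(s,P)=(1,\sqrt2)$.

**The case $\mu=0$.** Now $-\Delta\theta=P^2\exp(\theta-1)$ and $a(1)=-\theta'(1)/P$. We use the classical phase-plane analysis of Emden and Gelfand [Ge]. Let $\Theta$ be the regular radial solution of $-\Delta\Theta=\exp\Theta$ with $\Theta(0)=0$, and put
$$
\mathsf x=R^2\exp\Theta(R),\qquad \mathsf y=-R\,\Theta'(R)>0 .
$$
For $P>0$, change parameters from $(s,P)$ to
$$R=P\exp\big((s-1)/2\big),\qquad c=s-1+\Theta(R).$$
This is a diffeomorphism, and $\theta(r)=s+\Theta(Rr)$. Hence
$$
P^2=\mathsf x\exp(-c),\qquad \Psi_0=\big(1+c,\ \exp(c/2)\,\mathsf y/\sqrt{\mathsf x}\big).
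$$

With a dot denoting $R\,d/dR$, we have
$$\dot{\mathsf x}=\mathsf x(2-\mathsf y),\qquad \dot{\mathsf y}=\mathsf x-\mathsf y.$$
The function $\mathsf x-2\log\mathsf x+\frac12(\mathsf y-2)^2$ is proper on $\{\mathsf x>0\}$ and has derivative $-(\mathsf y-2)^2$. By LaSalle's principle, the non-constant orbit $(\mathsf x,\mathsf y)$ converges to $(2,2)$. This point is a focus, with eigenvalues $(-1\pm i\sqrt7)/2$.

The orbit therefore meets the parabola $\mathsf y^2=2\mathsf x$ at infinitely many distinct points, all different from $(2,2)$. At each of them,
$$
\big(\log(\mathsf y/\sqrt{\mathsf x})\big)^{\displaystyle\cdot}=\frac{\mathsf x}{\mathsf y}+\frac{\mathsf y}2-2=\mathsf y-2\ne0 .
$$
So $(1,\sqrt2)$ has infinitely many regular preimages under $\Psi_0$, and their values of $P$ are distinct.

**Small $\mu>0$.** By the implicit function theorem, $\Psi_\mu$ has $N$ regular preimages $(s_i,P_i)$ of $(1,\sqrt2)$, with distinct $P_i$. Let $U_i$ equal the corresponding solution in $B_1$ and equal $U_0$ outside. Each $U_i$ is Lipschitz and satisfies (20). Its temperature is superharmonic in $B_1$, hence at least $1$.

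Let $(z,\psi)\in H^1_0(B_1)$ be an invariant element of $\ker\mathcal P'(U_i)$. It is smooth, by elliptic regularity. The linearized momentum equation says that the variation of $(2\mu+\lambda)d$ is a constant $P'$. So $(z,\psi)$ solves the linearization of (21) with parameters $(\psi(0),P')$. By uniqueness for the Volterra equation, it is the derivative of the solution family in that direction. Its boundary values vanish and $D\Psi_\mu(s_i,P_i)$ is invertible, so $(z,\psi)=0$.

Remark 11 now gives radial strong solutions with initial values $(\rho_0,U_i)$, $i=1,\dots,N$, on a common time interval. All of them satisfy $\rho_0U_i=\rho_0U_0$.

**The solutions differ in the fluid.** At time $t$, the vacuum of the $i$-th solution is a ball. For a.e. $t$, the function $U(t)$ is $C^1$, and $(2\mu+\lambda(\theta))\operatorname{div}u$ equals a constant $P_i(t)$ in that ball. By continuity across the boundary of the ball, $P_i(t)$ is determined by the values of $U(t)$ on $\{\rho>0\}$, and hence by $(\rho,\rho u,\rho\theta)(t)$.

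Since $U(t)\to U_i$ in $H^1$, we have $P_i(t)\to P_i$ as $t\to0$. The $P_i$ are distinct, so the triples $(\rho,\rho u,\rho\theta)(t)$ are pairwise different for a.e. small $t$. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).

[CK] Y. Cho, H. Kim, Existence results for viscous polytropic fluids with vacuum, *J. Differential Equations* 228 (2006).

[CKV] M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, Smoothness of linear laminates, *Arch. Rational Mech. Anal.* 96 (1986).

[CL] Y. Cao, Y. Li, Local strong solutions to the full compressible Navier–Stokes system with temperature-dependent viscosity and heat conductivity, *SIAM J. Math. Anal.* 54 (2022).

[CLZ] Y. Cao, Y. Li, S. Zhu, Local classical solutions to the full compressible Navier–Stokes system with temperature-dependent heat conductivity, *Methods Appl. Anal.* 28 (2021).

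[D] R. Danchin, A Lagrangian approach for the compressible Navier–Stokes equations, arXiv:1201.6203.

[G] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[Ge] I. M. Gelfand, Some problems in the theory of quasilinear equations, *Uspekhi Mat. Nauk* 14 (1959).

[He] L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972).

[L] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[LLS] Y. Li, P. Lu, Z. Shang, Global strong solutions to the 1D full compressible Navier–Stokes equations with temperature-dependent coefficients and vacuum, arXiv:2610.04894.

[LXZ] S. Lai, H. Xu, J. Zhang, Well-posedness and exponential decay for the Navier–Stokes equations of viscous compressible heat-conductive fluids with vacuum, arXiv:2103.16332.

[LZ] J. Li, Y. Zheng, Local existence and uniqueness of heat conductive compressible Navier–Stokes equations in the presence of vacuum and without initial compatibility conditions, arXiv:2108.10783.

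[YZ] H. Yu, P. Zhang, Global strong solutions to the 3D full compressible Navier–Stokes equations with density-temperature-dependent viscosities in bounded domains, *J. Differential Equations* 268 (2020).

[ZF] T. Zhang, D. Fang, Existence and uniqueness results for viscous, heat-conducting 3-D fluid with vacuum, arXiv:math/0702170.
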